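\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\epsilon}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}
\title{THE RANGE OF THE MEAN CURVATURE IN THE SECOND PINCHING THEOREM FOR HYPERSURFACES IN A SPHERE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M^n\subset\Sp^{n+1}$ be a compact hypersurface of constant mean curvature $H$, and let $S$ be the squared norm of its second fundamental form. Xu and Xu proved that the pinching $\beta(n,H)\le S\le\beta(n,H)+\delta(n)$ characterizes Clifford tori when $|H|\le\gamma(n)$, and asked whether the bound on $H$ can be dropped. We show that it can for $n=3$, and that it cannot for any even $n\ge6$. One may take $\gamma(n)=\frac1{17\sqrt n}$, and this order is optimal in even dimensions. In all dimensions the theorem holds for every $H$, provided that the largest principal curvature reaches $\frac78$ of its Clifford value at one point. Any gap less than $n-1$ is then allowed for large $|H|$. For $n=3$ and large $|H|$ we obtain the optimal theorem: if $\beta(3,H)\le S\le6+9H^2$, then $M$ is a Clifford torus or a Cartan hypersurface.
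\end{abstract}

\section*{1. Introduction}

Let $M^n$ be a compact connected hypersurface immersed in the unit sphere $\Sp^{n+1}$ with constant mean curvature $H$. We choose the normal so that $H\ge0$, and write $\lambda_1\ge\dots\ge\lambda_n$ for the principal curvatures and $S=\sum\lambda_i^2$. The scalar curvature is $R=n(n-1)+n^2H^2-S$. Put
$$\mu=\frac{nH+\sqrt{n^2H^2+4(n-1)}}2,$$
$$\beta(n,H)=n+\frac{n^3H^2}{2(n-1)}+\frac{n(n-2)}{2(n-1)}\sqrt{n^2H^4+4(n-1)H^2}=\mu^2+\frac{n-1}{\mu^2}.$$
By a \emph{Clifford torus} we mean one of the products $\Sp^l(\sqrt{l/n})\times\Sp^{n-l}(\sqrt{(n-l)/n})$, $1\le l\le n-1$, if $H=0$, and the product $\Sp^1(\frac1{\sqrt{1+\mu^2}})\times\Sp^{n-1}(\frac\mu{\sqrt{1+\mu^2}})$ if $H>0$. These have $S\equiv\beta(n,H)$. All classifications below are up to coverings.

For $H=0$, the work of Simons \cite{S}, Lawson \cite{L} and Chern, do Carmo and Kobayashi \cite{CDK} shows that only great spheres and Clifford tori satisfy $S\le n$. The pinching form of the Chern conjecture predicts a second gap between $n$ and $2n$. A gap above $n$ was found by Peng and Terng, first for constant $S$ \cite{PT1} and then for variable $S$ and $n\le5$ \cite{PT2}. Wei and Xu \cite{WX} and Zhang \cite{Z} reached $n\le8$, and Ding and Xin \cite{DX} treated all dimensions. Lei, Xu and Xu \cite{LXX1} widened the gap to $n/18$. Much more is known for constant $S$; see \cite{LXXZ} for recent progress.

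After results for $n\le8$ (see \cite{CHL} and the references in \cite{XX1}), Xu and Xu \cite{XX1} extended the second pinching theorem to small mean curvature.

\head{Theorem A}\emph{There are $\gamma_0(n),\delta_0(n)>0$ such that $M$ is a Clifford torus whenever $H\le\gamma_0(n)$ and $\beta(n,H)\le S\le\beta(n,H)+\delta_0(n)$.}\medskip

The gap was enlarged to $n/23$ in \cite{XX2} and to $n/18$ in \cite{LXX2}, again for small $H$. Xu and Tian \cite{XT} obtained $3n/7$ for small $H$ and constant $S$. Open Problem A of \cite{XX1} asks whether smallness is needed.

\head{Problem A}\emph{Is there $\delta(n)>0$ such that, for every $H$, the pinching $\beta(n,H)\le S\le\beta(n,H)+\delta(n)$ forces $S\equiv\beta(n,H)$?}\medskip

For $n=2$ the answer is yes: if $S\ge\beta(2,H)$, then $M$ has no umbilics and $R\le0$, so it is flat by the Gauss--Bonnet theorem. Our main result concerns $n\ge3$.

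\head{Main Theorem}\emph{Let $M$ be a compact connected hypersurface of constant mean curvature $H\ge0$ in $\Sp^{n+1}$, $n\ge3$. Assume one of the following:}
\begin{itemize}
\item[(a)] $H\le\frac1{17\sqrt n}$;
\item[(b)] \emph{$H$ is arbitrary and $n=3$;}
\item[(c)] \emph{$H$ is arbitrary and $\lambda_1\ge\frac78\mu$ at some point of $M$.}
\end{itemize}
(i) \emph{There is $\delta(n)>0$, depending only on $n$, such that $M$ is a Clifford torus if $\beta(n,H)\le S\le\beta(n,H)+\delta(n)$.}\\
(ii) \emph{For each $0<\delta<n-1$ there is $\Gamma(n,\delta)$ such that, in cases} (b) \emph{and} (c)\emph{, $M$ is a Clifford torus if $H\ge\Gamma(n,\delta)$ and $\beta(n,H)\le S\le\beta(n,H)+\delta$.}\medskip

In dimension three we can reach the next isoparametric value. Recall that the Cartan hypersurfaces of $\Sp^4$ are the tubes around the Veronese surface. There is one for each $H$, and it has $S\equiv6+9H^2=\beta(3,H)+2+2\mu^{-2}$.

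\head{Theorem 1}\emph{There is a constant $\Gamma_0$ with the following property. A compact connected hypersurface of $\Sp^4$ with constant mean curvature $H\ge\Gamma_0$ and
$$\beta(3,H)\le S\le6+9H^2$$
is a Clifford torus or a Cartan hypersurface.}\medskip

This interval is optimal. Theorem 1 confirms a case of the conjecture in \cite{XX2} that $M$ is isoparametric whenever $S$ lies between two consecutive isoparametric values.

In general the answer to Problem A is negative, so some hypothesis such as (a), (b) or (c) is necessary.

\head{Theorem 2}\emph{Let $n\ge6$ be even. There are a number $0<H_n<3/\sqrt{2n}$ and a continuous family of compact isoparametric hypersurfaces in $\Sp^{n+1}$, with four distinct principal curvatures and mean curvature $H\in[0,H_n]$, such that $S>\beta(n,H)$ for $H<H_n$ and $S=\beta(n,H)$ for $H=H_n$.}\medskip

Thus for even $n\ge6$ the supremum of the admissible constants $\gamma_0(n)$ in Theorem A lies between $\frac1{17\sqrt n}$ and $\frac3{\sqrt{2n}}$.

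The constants $\delta(n)$, $\Gamma(n,\delta)$ and $\Gamma_0$ come from compactness arguments and are not explicit. In particular we do not enlarge the known gap near $H=0$. Problem A remains open for $n=4$ and for odd $n\ge5$.

\section*{2. Preliminaries}

Let $H>0$, $n\ge3$ and $m=n-1$. The indices $i,j,l$ run from $1$ to $n$, and $a,c$ run from $2$ to $n$. Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $n$.

We use a normalization that survives as $H\to\infty$. Put
$$\ep=\frac1{1+\mu^2}\in\Big(0,\frac1n\Big),\qquad\tau=1-n\ep,$$
and multiply the metric by $(\mu+\mu^{-1})^2$. The ambient curvature becomes $\ep(1-\ep)$. Write the new second fundamental form as $k-\ep g$, where $g$ is the new metric. Then $k$ is a Codazzi tensor with eigenvalues $x_i=(\lambda_i+\mu^{-1})/(\mu+\mu^{-1})$, and
$$\tr k=1,\qquad s:=|k|^2-1=\ep(1-\ep)\big(S-\beta(n,H)\big).$$
Note that $\lambda_1\ge\frac78\mu$ implies $x_1\ge\frac78$.

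For $0\le\ep<1/n$, an \emph{$\ep$-hypersurface} is a complete connected Riemannian $n$-manifold with a Codazzi tensor $k$ such that $\tr k=1$, $0\le s\le1$, and $k-\ep g$ satisfies the Gauss equation for ambient curvature $\ep(1-\ep)$. Its universal cover immerses in a space form with constant mean curvature, and is locally a graph over balls of uniform size. By Schauder estimates all derivatives of $k$ are uniformly bounded.

Hence a pointed sequence of $\ep_\nu$-hypersurfaces with $\ep_\nu\to\ep<1/n$ has a subsequence whose universal covers converge smoothly to an $\ep$-hypersurface. We always pass to the universal cover of the limit. In particular, given a continuous function of the eigenvalues on one $\ep$-hypersurface, we can take a limit along a maximizing sequence of base points. On this limit the function attains its maximum.

In a principal frame the sectional curvatures and the Ricci identity read
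\begin{equation}\label{K}
K_{ij}=\ep(1-x_i-x_j)+x_ix_j,\qquad k_{iijj}-k_{jjii}=(x_i-x_j)K_{ij}.
\end{equation}
Set
$$N=k-k^2,\qquad q=\langle k,N\rangle=\sum_ix_i^2(1-x_i),\qquad t=1-x_1=\sum_ax_a.$$
Then $\tr N=-s$. Moreover $N=0$ exactly when $x=(1,0,\dots,0)$, so for $\ep>0$ the condition $N\equiv0$ characterizes the Clifford torus. From (\ref{K}) we get the Simons identities
\begin{equation}\label{Si}
\Delta k=-\tau N-s(k-\ep g),\qquad\tfrac12\Delta s=|\nabla k|^2-\tau q-s(1+s-\ep).
\end{equation}
Differentiating $N$ gives
\begin{equation}\label{dN}
N_{ijl}=(1-x_i-x_j)k_{ijl},\qquad N_{ijl}+N_{ilj}-N_{jli}=(1-2x_i)k_{ijl},
\end{equation}
\begin{equation}\label{LN}
\Delta N=(g-2k)\Delta k-2\sum_l(\nabla_lk)^2.
\end{equation}

Suppose that $|N|\le\eta_0$, where $\eta_0=\eta_0(n)$ is small. Then $t$ and all $x_a$ are $O(|N|)$. The function
$$Q=\sum_a(x_a-t/m)^2$$
is smooth, and
\begin{equation}\label{exp}
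2t=Q-s+\tfrac nmt^2,\quad|N|^2\le C(Q+s^2),\quad2q+s=3Q+O(s^2+|N|^3).
\end{equation}
By (\ref{Si}) and (\ref{dN}), equation (\ref{LN}) is then a linear system
\begin{equation}\label{lin}
\Delta N=U*\nabla N+U'*N,
\end{equation}
whose coefficients are bounded together with all their derivatives. The second identity in (\ref{Si}) can be written as
\begin{equation}\label{Ls}
\Delta s+(1+(n-2)\ep)s=2|\nabla k|^2-\tau(2q+s)-2s^2.
\end{equation}
As functions of $k$, the quantities $Q$, $2q+s$ and $s^2$ vanish to second order on $\{N=0\}$. So their $C^l$ norms, and that of the right side of (\ref{Ls}), are locally at most $C_l\|N\|_{C^{l+1}}^2$.

Next we apply a computation of Peng and Terng \cite{PT2} to the Codazzi tensor $P=g-k$, with eigenvalues $p_i=1-x_i$. Put
$$D(x,y,z)=x^2+y^2+z^2-2xy-2yz-2zx,\qquad W=\sum_{i<j}p_ip_j(x_i-x_j)^2K_{ij}.$$
Using (\ref{K}) and $|P|^2=m+s$, we find
$$\frac13\sum_jp_j(\tr P^3)_{jj}=\frac12\sum_ip_i^2s_{ii}+W-\frac13\sum_{i,j,l}D(p_i,p_j,p_l)k_{ijl}^2.$$
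Since $\dv P=0$ and $\dv P^2=\frac12\nabla s$, for compact $M$ this gives
\begin{equation}\label{PT}
\int_M\Big(W-\frac13\sum_{i,j,l}D(p_i,p_j,p_l)k_{ijl}^2-\frac14|\nabla s|^2\Big)=0.
\end{equation}

Finally, let $\Av_\rho f(p)$ be the average of $f\circ\exp_p$ over the Euclidean ball of radius $\rho$ in $T_pM$. The geodesic flow preserves the Liouville measure, so for compact $M$
\begin{equation}\label{Liou}
\int_M\Av_\rho f=\int_Mf.
\end{equation}
We fix $L=n+6$ and write $\Av=\Av_L$.

\section*{3. Proof of Main Theorem}

We first show that $N$ is uniformly small, by classifying the limits with $s\equiv0$. For bounded $H$, linearization then finishes the proof. As $H\to\infty$ the linearized problem acquires nonzero solutions, modelled on thin tubes around submanifolds of codimension two. We exclude them by averaging (\ref{PT}) over large balls.

\head{Lemma 1}\emph{Let $M_\nu$ be pointed $\ep_\nu$-hypersurfaces with $\ep_\nu\to\ep<1/n$. Let $0<\omega_\nu\to0$, and suppose that $N/\omega_\nu$ is uniformly bounded on balls of each fixed radius about the base points. Then a subsequence converges to $\mathbb R\times Y$ with $k=d\theta^2$, where $\theta$ is the coordinate on $\mathbb R$ and $Y$ is the space form of curvature $\ep$. The tensors $N/\omega_\nu$ converge smoothly to a tensor $b$ with $b(\partial_\theta,\cdot)=0$, and}
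\begin{equation}\label{lim}
k_{acl}/\omega_\nu\to b_{acl},\qquad k_{11l}/\omega_\nu\to0,\qquad Q/\omega_\nu^2\to|b|^2.
\end{equation}
\emph{If $\ep>0$, then $b=0$. If $\ep=0$, then $b$ is harmonic on each slice $\{\theta\}\times Y$ and $b''=-b$, where $'=\partial_\theta$.}

\head{Proof}In the limit $N=0$, so $k$ is parallel by (\ref{dN}), and the splitting follows from (\ref{K}). By (\ref{lin}), $N/\omega_\nu$ subconverges smoothly to a tensor $b$ commuting with $k$.

By (\ref{Ls}), the nonnegative function $\dot s=\lim s/\omega_\nu=-\tr b$ solves $\Delta\dot s+(1+(n-2)\ep)\dot s=0$. The bottom of the spectrum of $\mathbb R\times Y$ is zero, so $\dot s=0$. Now (\ref{exp}) gives $t/\omega_\nu\to0$ smoothly. Hence $b(\partial_\theta,\cdot)=0$, and (\ref{lim}) follows from (\ref{dN}) and $k_{11l}=-t_l$.

Thus $b$ is a trace-free Codazzi tensor on each slice, and so $\Delta_Yb=m\ep b$. For $\ep>0$ the slices are compact and $b=0$. For $\ep=0$, (\ref{Si}) and (\ref{LN}) give $\Delta b=-b$, whence $b''=-b$.\done

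The next lemma treats constant $S$. The choice of the point in case (a) follows \cite{PT1}. For case (b) compare \cite{Ch,CW}; we include a short proof.

\head{Lemma 2}\emph{Let $M$ be an $\ep$-hypersurface with $s\equiv0$. Assume that} (a) \emph{$\ep$ corresponds to a value $0<H\le\frac1{17\sqrt n}$, or} (b) \emph{$n=3$, or} (c) \emph{$x_1\ge\frac78$ somewhere. Then $N\equiv0$.}

\head{Proof}Suppose $N\not\equiv0$. We first show that $\inf|N|>0$. By (\ref{Si}) and (\ref{exp}),
$$|\nabla k|^2=\tau q\le C|N|^2.$$
So $|\nabla N|\le C|N|$, and $N$ has no zeros. If $\omega_\nu=|N|(o_\nu)\to0$ for some points $o_\nu$, then Lemma 1 applies with $|b|=1$ at the base point. Therefore $\ep=0$, and $|\nabla k|^2=q$ gives $3|b'|^2\le\frac32|b|^2$. But $b''=-b$ implies that $|b'|^2$ and $|b|^2$ have the same integral over $0\le\theta\le2\pi$. So $b=0$, a contradiction.

Consequently $N$ has no zeros on any limit of $M$ along a sequence of base points. On such a limit $t>0$ and $|\nabla k|^2=\tau q>0$ everywhere.

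In cases (b) and (c) we may assume that $x_1$ attains its maximum. Suppose that $x_1$ is simple there, and put $d_a=x_1-x_a$. At this point $k_{11l}=0$ and
$$0\ge(x_1)_{jj}=k_{11jj}+2\sum_ak_{1aj}^2/d_a.$$
Let $w_j=x_j+w$, with $w$ chosen so that all $w_j\ge0$. Since $\tr k$ and $|k|^2$ are constant, $\sum_jw_jk_{jj11}=-\sum_{a,c}k_{1ac}^2$. So (\ref{K}) yields
\begin{equation}\label{max}
0\ge\sum_aw_ad_aK_{1a}+\sum_{a,c}\Big(\frac{2w_c}{d_a}-1\Big)k_{1ac}^2.
\end{equation}

\emph{Case} (b). Suppose $x_1=x_2$ at the maximum. Then $x=(\frac23,\frac23,-\frac13)$ there. As $\frac23$ is the least possible value of $x_1$, the eigenvalues are constant. A Codazzi tensor with two constant eigenvalues is parallel, a contradiction.

So $x_1>x_2$, and $x_2>x_3$ because $N\ne0$. The relations $k_{11l}=\sum_ik_{iil}=\sum_ix_ik_{iil}=0$ force $k_{iil}=0$. Choose $w$ so that $w_2=d_3$ and $w_3=d_2$. Then (\ref{max}) says $0\ge d_2d_3\,t(x_1+\ep)+2k_{123}^2$, which is false.

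\emph{Case} (c). Here $\sum x_a^2<\frac14$, so $x_1$ is simple. Take $w=\frac12(x_1-3x_n)$. Then $2w_c\ge d_a$, and evaluating the first sum in (\ref{max}) gives
\begin{equation}\label{c}
0\ge(x_1-\ep)q-\big(1-\ep+(1-n\ep)w\big)x_1t.
\end{equation}
Since $x_n\le0$ and $x_a\le\frac12$, we have $\sum x_a^3\le\frac12(1-x_1^2-x_n^2)$. Thus
$$q\ge t\big(\tfrac12+\tfrac12x_1+x_1^2\big)+\tfrac12x_n^2\ge\tfrac32t.$$
For fixed $x$, the right side of (\ref{c}) is affine in $\ep$. At $\ep=0$ it is at least
$$x_1\big[t(x_1^2-\tfrac12)+\tfrac12x_n^2+\tfrac32tx_n\big]\ge x_1t\big(x_1^2-\tfrac12-\tfrac98t\big)>0.$$
At $\ep=1/n$ it is also positive, because $x_1-\frac1n\ge\frac{13}{16}(1-\frac1n)$ and $q\ge\frac32t$. This contradicts (\ref{c}).

\emph{Case} (a). Rescale so that the trace-free part $\phi$ of the second fundamental form $h$ has norm one. In this scale $\alpha:=\tr h\le\frac1{17}$, since $\beta(n,H)-nH^2\ge n$. Let $\bar c$ be the ambient curvature plus $(\alpha/n)^2$. With $\phi_i$ the eigenvalues of $\phi$, put
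$$f=\sum_i\phi_i^3,\quad\psi_i=\phi_i^2-f\phi_i-\tfrac1n,\quad E=\sum_i\psi_i^2,\quad\alpha'=(1+\tfrac2n)\alpha,$$
$$F=|\nabla h|^2>0,\qquad Z=\sum_{i,j,l}(\phi_i+\phi_j+\phi_l)h_{ijl}^2.$$
We have $|f|\le f_0:=\frac{n-2}{\sqrt{n(n-1)}}$ (see \cite[Lemma 1]{XX1}). The Simons identity gives $F=1-n\bar c-\alpha f$. On the Clifford torus with the same $H$ and $S$ it gives $n\bar c=1-\alpha f_0$. Hence $(\Delta\phi)_{ii}=-F\phi_i+\alpha\psi_i$, and
\begin{equation}\label{f}
F=\alpha(f_0-f),\qquad\Delta f=3\alpha E-3fF+2Z.
\end{equation}
In terms of $\phi$, formulas (9) and (11) of \cite{XX1} are
\begin{equation}\label{second}
\tfrac12\Delta F=|\nabla^2h|^2+\big((2n+3)\bar c-1\big)F-\sum D(\phi_i,\phi_j,\phi_l)h_{ijl}^2+\alpha'Z
\end{equation}
and $|\nabla^2h|^2\ge\frac34\sum_{i,j}(h_{iijj}-h_{jjii})^2$. By the Ricci identity, $h_{iijj}-h_{jjii}=\psi_i\phi_j-\psi_j\phi_i+\xi_i-\xi_j$ for some numbers $\xi_i$. The vectors $\psi$, $\phi$ and $(1,\dots,1)$ are mutually orthogonal, so $|\nabla^2h|^2\ge\frac32E$.

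Put $z_i=\phi_i-f/2$, so that $z_i^2=\psi_i+f^2/4+1/n$. The function $D$ is convex in each variable. So $D(z_i,z_j,z_l)$ is largest when each argument equals $z_1$ or $z_n$. Since $D(z,z,z)\le0$ and $D(z,y,y)=z^2-4zy\le3z^2+2y^2$, we get
$$D(\phi_i,\phi_j,\phi_l)+f(\phi_i+\phi_j+\phi_l)=D(z_i,z_j,z_l)+\tfrac34f^2\le\sqrt{13E}+2f^2+\tfrac5n.$$
Insert these bounds in (\ref{second}) and eliminate $Z$ by (\ref{f}). With $\vartheta=1-\alpha(f+\alpha')>0$, the result is
\begin{align*}
0\ge{}&\tfrac12(f+\alpha+\alpha')\Delta f+\tfrac32\vartheta E-F\sqrt{13E}\\
&+\big[1-\tfrac2n-\tfrac12f^2-(2+\tfrac3n)\alpha f_0+\tfrac32\alpha'f\big]F.
\end{align*}

We may assume that $|f+\alpha+\alpha'|$ attains its minimum. At that point the first term is nonnegative. Since $\alpha'<f_0$, the inequality $f_0-f\le2f_0\vartheta$ holds at $f=\pm f_0$, and hence in between. Therefore
$$\tfrac32\vartheta E-F\sqrt{13E}\ge-\frac{13F^2}{6\vartheta}\ge-\tfrac{13}3\alpha f_0F.$$
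Also $1-\frac2n-\frac12f_0^2=\frac{f_0}2\sqrt{\frac n{n-1}}\ge f_0(\frac12+\frac1{4n})$. Dividing by $f_0F$, we obtain
$$\frac12+\frac1{4n}\le\alpha\Big(\frac{47}6+\frac6n\Big).$$
This is false for $\alpha\le\frac1{17}$ and $n\ge3$.\done

\head{Lemma 3}\emph{Let $M_\nu$ be normalized compact hypersurfaces satisfying one of the conditions} (a), (b), (c) \emph{of the Main Theorem. If $\ep_\nu\to\ep<1/n$ and $\max s\to0$, then $\max|N|\to0$.}

\head{Proof}In cases (a) and (b), apply Lemma 2 to limits based at maximum points of $|N|$. In case (c), Lemma 2 shows that $|N|\to0$ along every sequence of points where $x_1\ge\frac78$. Each $M_\nu$ contains such a point. If $\max|N|$ did not tend to zero, connectedness would give, along a subsequence, points where $|N|$ equals a fixed small positive number. At those points $x_1\ge\frac78$, a contradiction.\done

We turn to large $H$. The sign of $s$ makes it quadratically small.

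\head{Lemma 4}\emph{If $\eta_0(n)$ is small enough, $\ep\le\eta_0$ and $|N|\le\eta_0$ on $M$, then for every $l\ge0$}
$$|\nabla^lN|^2+|\nabla^{l+1}k|^2+|\nabla^ls|+|\nabla^lQ|\le C_l\,\Av Q.$$

\head{Proof}The curvature of $M$ is $O(\eta_0)$ and has bounded derivatives. So the metric $\exp_p^*g$ on the ball $|\xi|\le L$ is $C^2$-close to the Euclidean one. Let $\varphi=1-|\xi|^2/L^2$. In the Euclidean metric
$$\Delta\varphi^4+\varphi^4=\varphi^2\big[(\varphi-4/L)^2+32/L^2\big].$$
Thus $\Delta\varphi^4+\varphi^4\ge\varphi^2/L^2$ in the metric $\exp_p^*g$. We use in turn $s\ge0$, (\ref{Ls}), the Caccioppoli inequality for (\ref{lin}), and (\ref{exp}):
\begin{align*}
L^{-2}\int s\varphi^2&\le\int(\Delta s+s)\varphi^4\le C\int(|\nabla N|^2+|N|^2)\varphi^4\\
&\le C\int|N|^2\varphi^2\le C\int(Q+s^2)\varphi^2.
\end{align*}
As $s\le\sqrt n\,\eta_0$, the last term is absorbed. Hence $\int(s+|N|^2)\varphi^2\le C\Av Q(p)$. Interior estimates for (\ref{lin}), and then for (\ref{Ls}), finish the proof.\done

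Now fix $\delta>0$, and consider compact $\ep_\nu$-hypersurfaces $M_\nu$ with
\begin{equation}\label{seq}
0<\ep_\nu\to0,\qquad0\le s\le\delta\ep_\nu,\qquad0<\max|N|\to0.
\end{equation}

\head{Lemma 5}\emph{For any choice of base points, a subsequence of $(N/\sqrt{\ep_\nu},\,s/\ep_\nu)$ converges smoothly to a pair $(b,u)$ on $\mathbb R^n$, called a profile, with}
$$b=A_1\cos\theta+A_2\sin\theta,\qquad u=3B+v,\qquad\Delta v+v=0.$$
\emph{Here $A_1,A_2$ are constant symmetric matrices, $B=|b|^2\le\delta$, $0\le u\le\delta$, and $|\nabla^lu|\le C_l\max B$. Let $\langle\cdot\rangle$ denote the average over the ball of radius $\rho$ about the base point. For every smooth $\pi$-periodic function $G(\theta)$,}
\begin{equation}\label{av}
\langle Gv\rangle\approx0,\qquad\langle Gv'\rangle\approx0,\qquad\langle|\nabla v|^2\rangle\approx\langle v^2\rangle.
\end{equation}
\emph{The sign $\approx$ means equality up to $O(1/\rho)$, with a constant depending only on $n$, $\delta$ and $\|G\|_{C^1}$.}

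\head{Proof}Let $\omega_\nu\to0$ be any positive numbers for which $\max|N|/\omega_\nu$ is bounded. The tensor $b$ of Lemma 1 is bounded, hence constant on slices, and so has the stated form. By Lemma 4, $s/\omega_\nu^2$ subconverges to a function $u$ with $|\nabla^lu|\le C_l\max B$. From (\ref{exp}), (\ref{Ls}) and (\ref{lim}),
$$\Delta u+u=6|b'|^2-3B=3(B''+B).$$
So $v=u-3B$ satisfies $\Delta v+v=0$.

The equation $J''+J=G$ has a $\pi$-periodic solution $J$. We have $Gv=\dv(v\nabla J-J\nabla v)$, $Gv'=(Gv)'-G'v$ and $|\nabla v|^2-v^2=\dv(v\nabla v)$. The divergence theorem gives (\ref{av}).

First take $\omega_\nu=\max|N|$, with base points at the maxima. Then $\max B=1$, and the mean $\bar B$ of $B$ over a period is at least $\frac12$. By (\ref{av}), $\sup u\ge3\bar B\ge\frac32$. Thus $\max|N|^2\le\max s\le\delta\ep_\nu$ for large $\nu$. We may therefore take $\omega_\nu=\sqrt{\ep_\nu}$ and arbitrary base points.\done

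We shall use Lemma 5 as follows. Let $\Theta$ be a function on $M_\nu$ with negative integral. By (\ref{Liou}), for each $\rho$ we can choose base points where $\Av_\rho\Theta<0$. Our functions $\Theta$ will converge along with the profile. Then
\begin{equation}\label{sel}
\begin{gathered}
\langle\Theta\rangle\le0\ \text{in the limit, and each $M_\nu$ has a point}\\
\text{within distance $\rho$ of its base point where $\Theta<0$.}
\end{gathered}
\end{equation}

\head{Proof of Main Theorem}We begin with (ii). If it fails, Lemma 3 gives a sequence satisfying (\ref{seq}) with $\delta<m$. We omit the index $\nu$. In (\ref{PT}), the terms involving $k_{ijl}^2$ with $i,j,l\ge2$ or $i=j=l=1$ are nonnegative. Discarding them, we get $\int\Psi\le0$, where
$$\ep^2\Psi=W-\sum_{a,c}D(t,p_a,p_c)k_{1ac}^2-\sum_aD(t,t,p_a)t_a^2-\tfrac14|\nabla s|^2.$$
Here $D(t,p_a,p_c)=(x_a-x_c)^2-2t(p_a+p_c)+t^2$ and $D(t,t,p_a)=1+O(|N|)$. To expand $W$, use $K_{1a}=\ep t+(x_1-\ep)x_a$ and
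$$\sum_{a<c}(x_a-x_c)^2=mQ,\qquad\sum_{a<c}(x_a-x_c)^2x_ax_c=t\sum_ax_a^3-\Big(\sum_ax_a^2\Big)^2.$$
This gives
$$W=m\ep Q\big(1+O(|N|)\big)-Q^2+t^2-3tQ+O\big((\ep+|N|)(|t|+Q)^2\big).$$
With $\hat Q=Q/\ep$, Lemma 4 and (\ref{exp}) therefore imply
\begin{equation}\label{small}
\Psi\ge\tfrac m2\hat Q-C(\Av\hat Q)^2.
\end{equation}
Along a profile, $\hat Q\to B$ and $t/\ep\to\hat t:=-B-v/2$. So $\Psi$ converges to
$$\Psi_\infty=mB-B^2+\hat t^{\,2}-3\hat tB+4\hat t|b'|^2-|[b,b']|^2-\tfrac14|\nabla_Yv|^2-\tfrac14|\nabla u|^2.$$

After translating $\theta$ we may assume $\tr(A_1A_2)=0$. Then $B=\bar B+\tilde B\cos2\theta$ and $|b'|^2=\bar B-\tilde B\cos2\theta$ for a constant $\tilde B$. The commutator inequality of \cite{CDK} gives
$$|[b,b']|^2=|[A_1,A_2]|^2\le2|A_1|^2|A_2|^2=2(\bar B^2-\tilde B^2).$$
By (\ref{av}), the terms of $\Psi_\infty$ linear in $v$ average out, and so does $\frac14(v^2-|\nabla v|^2)$. Moreover
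$$\big\langle3B^2-4B|b'|^2-\tfrac94B'^2\big\rangle\approx-\bar B^2-\tilde B^2.$$
Hence $\langle\Psi_\infty\rangle\ge m\bar B-3\bar B^2-\frac14\langle v^2\rangle-O(1/\rho)$.

Next, $0\le u\le\delta$ gives $3\bar B\le\delta$ and
$$9\langle B^2\rangle+\langle v^2\rangle\approx\langle u^2\rangle\le\delta\langle u\rangle\approx3\delta\bar B.$$
It follows that
\begin{equation}\label{mean}
\langle\Psi_\infty\rangle\ge\bar B\big(m-\tfrac34\delta-\tfrac34\bar B\big)-O(1/\rho)\ge(m-\delta)\bar B-O(1/\rho).
\end{equation}

Now put
$$\Theta=\Psi+\tfrac m2(\Av\hat Q-\hat Q)-\tfrac14(m-\delta)\Av\hat Q.$$
Lemma 4 shows that $Q\not\equiv0$, so $\int\Theta<0$. By (\ref{small}), $\Av\hat Q\ge m/(4C)$ wherever $\Theta<0$. Thus the profile in (\ref{sel}) has $\bar B\ge m/(8C)$, whatever $\rho$ is. But (\ref{mean}) gives
$$0\ge\langle\Theta\rangle\ge\tfrac34(m-\delta)\bar B-O(1/\rho),$$
which is impossible for large $\rho$. This proves (ii).

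If (i) fails, there are hypersurfaces $M_\nu$ which are not Clifford tori, satisfy the same one of (a), (b), (c), and have $0\le S-\beta(n,H_\nu)\le1/\nu$. By Theorem A the numbers $H_\nu$ stay away from $0$, and by (ii) they are bounded. So we may assume $\ep_\nu\to\ep\in(0,1/n)$. Lemma 3 gives $\omega_\nu=\max|N|\to0$. Apply Lemma 1 with base points at the maxima of $|N|$. It yields $b=0$, although $|b|=1$ at the base point. This proves (i).\done

\section*{4. Proofs of Theorems 1 and 2}

For Theorem 1 we replace (\ref{PT}) by an inequality that is sharp on the Cartan hypersurfaces. Divergence formulas for hypersurfaces with three distinct principal curvatures go back to Peng and Terng \cite{PT2} and de Almeida and Brito \cite{AB}. The field $X$ below corresponds to the two-form of \cite{AB}. Since $S$ is not constant, cutting it off near $\{x_2=x_3\}$ produces an error, which we control by averaging.

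Let $n=3$ and $\ep>0$. In our normalization $R=2\ep-s$. Put
$$r=\frac s{2\ep},\qquad\sigma=\frac{3Q}{2\ep}.$$
The pinching in Theorem 1 says that $0\le r\le1$.

\head{Lemma 6}\emph{Let $M^3$ be compact with $|N|\le\eta_0$. There is an absolute constant $C_*$ such that every smooth nondecreasing function $\chi$ with $\chi(0)=0$ satisfies}
$$\int_M\chi(\sigma)(1-r)\le C_*\int_M\chi'(\sigma)\big(|\nabla r|^2+|\nabla\sigma|^2\big).$$

\head{Proof}On $\{Q>0\}$ the eigenvalues are distinct. Let $e_1,e_2,e_3$ be a local principal frame, and set
$$z_{il}=\frac{k_{iil}}{x_i-x_l},\qquad E_l=\nabla_{e_l}e_l-(\dv e_l)e_l,\qquad X=\frac12\sum_lE_l.$$
The fields $E_l$ do not depend on the signs of the $e_l$. For $\{i,j,l\}=\{1,2,3\}$, the $l$-th component of $X$ is $X_l=z_{il}+z_{jl}$, and
\begin{align*}
\dv E_l&=\operatorname{Ric}(e_l,e_l)+\tr\big((\nabla e_l)^2\big)-(\dv e_l)^2\\
&=\operatorname{Ric}(e_l,e_l)-2z_{il}z_{jl}+\frac{2k_{123}^2}{(x_l-x_i)(x_l-x_j)}.
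\end{align*}
The last terms cancel in the sum over $l$. So $\dv X=R/2-\sum_lz_{il}z_{jl}$.

Let $\Phi=\frac23+s$ be the squared norm of the trace-free part of $k$. For fixed $l$ put $y_i=x_i-x_l$ and $y_j=x_j-x_l$. Then $\Phi=\frac23(y_i^2-y_iy_j+y_j^2)$ and $\Phi_l=2(y_i^2z_{il}+y_j^2z_{jl})$. Hence
$$\frac{\Phi_l}{3\Phi}X_l-z_{il}z_{jl}=\frac2{3\Phi}\big(k_{iil}^2+k_{iil}k_{jjl}+k_{jjl}^2\big)\ge0,$$
and therefore
\begin{equation}\label{AB}
\dv(\Phi^{1/3}X)\ge\ep\,\Phi^{1/3}(1-r).
\end{equation}

Write $x_2=t/2+d$ and $x_3=t/2-d$, so that $Q=2d^2$. The definition of $X$ gives
$$2d\,X_a=\nabla_ad+O(|\nabla t|),\qquad X_1=O(|\nabla t|+|\nabla Q|).$$
Thus $Q_aX_a\ge-C|\nabla t|^2$. Together with (\ref{exp}) this shows
\begin{equation}\label{cut}
X(\sigma)\ge-C\ep\big(|\nabla r|^2+|\nabla\sigma|^2\big).
\end{equation}

The field $E_1$ is smooth on all of $M$. So is
$$2Q(X-E_1)=(x_2-x_3)(k_{223}e_3-k_{332}e_2)=\sum_{i,j,l\ge2}(k_{ij}k_{ijl}-k_{il}k_{jji})e_l.$$
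Since $\chi(\sigma)/\sigma$ is smooth, $V=\chi(\sigma)\Phi^{1/3}X$ extends to a smooth field vanishing on $\{Q=0\}$. Its divergence is zero almost everywhere on that set. Integrate $\dv V$, and use (\ref{AB}), (\ref{cut}) and $\frac23\le\Phi\le\frac53$.\done

\head{Proof of Theorem 1}Suppose there are counterexamples with $H\to\infty$. By Lemma 3 they satisfy (\ref{seq}) with $\delta=2$, and $Q\not\equiv0$ by Lemma 4.

Also $r\not\equiv1$. Indeed, a compact hypersurface of $\Sp^4$ with constant mean curvature and constant scalar curvature $R\ge0$ is isoparametric \cite{AB}, and the isoparametric ones with $R=0$ are Cartan's. By real analyticity, $Q(1-r)\not\equiv0$.

Fix a smooth function $0\le\zeta\le1$ that equals $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty)$. For a constant $0<\eta<\frac14$ to be chosen, put
$$\chi(\sigma)=\int_0^\sigma\frac{\zeta(y)}{y+\eta}\,dy,\qquad\Theta=\Av\big(\chi(\sigma)(1-r)\big)-2C_*\chi'(\sigma)\big(|\nabla r|^2+|\nabla\sigma|^2\big).$$
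Lemma 6 and (\ref{Liou}) give $\int\Theta\le-\int\chi(\sigma)(1-r)<0$.

Clearly $\Theta(p)\ge0$ if $\sigma(p)\ge\frac12$. The same holds if $\sigma\le\sigma_0$ on the ball of radius $2L$ about $p$, where $\sigma_0\le\eta$ is a small enough positive constant. For then Lemma 4 gives $r\le\frac12$ on the ball of radius $L$, and
$$\eta\,\Theta(p)\ge\tfrac14\Av\sigma(p)-C\big(\Av\sigma(p)\big)^2\ge0.$$

Take the profile in (\ref{sel}), and keep the names $\sigma=\frac32B$ and $r=\sigma+v/2$ for the limits. By the preceding paragraph,
$$\min\sigma\le\tfrac12,\qquad\Sigma:=\max\sigma\ge\sigma_0.$$
For every smooth $\pi$-periodic $G\ge0$, (\ref{av}) gives $\langle G(1-\sigma)\rangle\approx\langle G(1-r)\rangle\ge0$. Letting the radius tend to infinity for this fixed profile, we see that $\Sigma\le1$.

The functions $r$ and $\sigma$ are nonnegative on $\mathbb R^n$, and their Hessians are $O(\Sigma)$. Hence $|\nabla r|^2+|\nabla\sigma|^2\le C\Sigma(r+\sigma)$. By (\ref{av}), with errors now depending on $\eta$,
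$$\langle\chi'(\sigma)r\rangle\approx\langle\chi'(\sigma)\sigma\rangle\le\min\{1,\Sigma/\eta\},\qquad
\big\langle\Av\big(\chi(\sigma)(1-r)\big)\big\rangle\approx\langle\chi(\sigma)(1-\sigma)\rangle.$$
After a translation, $\sigma=\Sigma\cos^2\theta+(\min\sigma)\sin^2\theta$. On one third of each period we have $\frac14\le\cos^2\theta\le\frac34$, and there $\Sigma/4\le\sigma\le\frac78$. Consequently
$$\langle\Theta\rangle\ge\frac1{24}\log\Big(1+\frac\Sigma{4\eta}\Big)-C\Sigma\min\Big\{1,\frac\Sigma\eta\Big\}-\frac{C(\eta)}\rho,$$
where $C$ does not depend on $\eta$.

If $\eta$ is small, the second term is at most half of the first for all $0<\Sigma\le1$. To see this for $\Sigma\le\sqrt\eta$, use $\log(1+y/4)\ge\frac15\min\{1,y\}$. For $\Sigma\ge\sqrt\eta$, note that the logarithm tends to infinity uniformly as $\eta\to0$. Fix such an $\eta$, and then $\sigma_0$. We obtain
$$0\ge\langle\Theta\rangle\ge\frac1{48}\log\Big(1+\frac{\sigma_0}{4\eta}\Big)-\frac{C(\eta)}\rho.$$
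For large $\rho$ this is a contradiction.\done

\head{Proof of Theorem 2}We return to the unit sphere and write $n=2l+2$, $l\ge2$. The regular level sets of
$$(|x|^2-|y|^2)^2+4(x\cdot y)^2,\qquad(x,y)\in\Sp^{n+1}\subset\mathbb R^{l+2}\times\mathbb R^{l+2},$$
form an isoparametric family \cite{N}. Their principal curvatures are $\cot(\theta+j\pi/4)$, $j=0,1,2,3$, with multiplicities $l,1,l,1$, where $0<\theta<\pi/4$. In terms of $w=l\cot^22\theta$,
$$nH=\frac{2\sqrt l\,(w-1)}{\sqrt w},\qquad S=n+4w+\frac{4l}w.$$
At $w=1$ we have $H=0$ and $S=3n>\beta(n,0)$. For $H>0$ we have $\mu^2>m$, so
$$\beta(n,H)=n^2H^2+2m-m(m-1)\mu^{-2}>n+n^2H^2.$$
At $w=4$ this gives $\beta(n,H)>n+9l\ge n+16+l=S$. So $S-\beta(n,H)$ has a first zero $w_0\in(1,4)$. The mean curvature increases with $w$. Its value $H_n$ at $w_0$ is therefore less than $3\sqrt l/n<3/\sqrt{2n}$.\done

As $w\to0$ in the same family, with the normal reversed, we have $H\to\infty$, $\lambda_1/\mu\to1$ and $S-\beta(n,H)\to3(n-2)$. So for even $n$ the bound $n-1$ in part (ii) of the Main Theorem is within a factor of three of the best possible one.

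Two questions are left open by these results.

\head{Open Problem 1}\emph{What is the answer to Problem A for $n=4$ and for odd $n\ge5$?}

\head{Open Problem 2}\emph{Does Theorem 1 hold for every $H$?}\medskip

For $H=0$ the second question is the pinching form of the Chern conjecture in $\Sp^4$.

\end{document}
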